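\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\orig}{\mathit{orig}}
\newcommand{\cw}{\mathit{cw}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket_o}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\ipar}{\mathsf{ipar}}
\newcommand{\opar}{\mathsf{opar}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\begin{document}
\title{Optimal Bounds for One-way and $k$-visit Resynchronizability of Word Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A two-way word transducer is one-way resynchronizable if a bounded, regular change of origins makes it order-preserving. Bose, Krishna, Muscholl and Puppis decided this property in exponential space, and left open its exact complexity and the size of the objects involved. We show that the problem is \PSPACE-complete for arbitrary non-deterministic two-way transducers. A single resynchronizer of size $O(n)$ works for all one-way resynchronizable transducers with $n$ states, the largest finite cross-width is $2^{\Theta(n)}$, and the worst-case size of the one-way transducer is doubly exponential. The characterization and the \PSPACE{} bound extend from one visit to any number $k$ of visits. Decidability extends to every condition on origins given by finitely many forbidden patterns.
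\end{abstract}

\section{Introduction}

Two-way transducers can copy and reorder parts of their input, which one-way transducers in general cannot do. It is natural to ask when the second direction is really needed. In the classical semantics this question is decidable for functional transducers~\cite{fgrs13,bgmp18} and undecidable for non-deterministic ones~\cite{bgmp18}.

The origin semantics of Boja\'nczyk~\cite{boj14} records which input position produced each output letter. Here a transducer can be made one-way exactly when its origins never decrease along the output. This condition is rigid: moving just one letter from the end of the input to the front violates it. Resynchronizers~\cite{fjlw16,bmpp18} relax the comparison by allowing controlled changes of origins.

Bose, Krishna, Muscholl and Puppis~\cite{bkmp21} call a transducer \emph{one-way resynchronizable} if some bounded, regular resynchronizer puts the origins of all its outputs in order. For bounded-visit transducers they characterize this property by the finiteness of a parameter called cross-width. They handle arbitrary transducers by an exponential reduction to the bounded-visit case. This leaves the problem between \PSPACE{} and \textsf{EXPSPACE}. They ask whether their upper bound is optimal, and they leave open the size of the resynchronizer and of the resulting one-way transducer.

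In this paper we answer these questions for arbitrary non-deterministic two-way transducers. The problem is \PSPACE-complete. For $n$ states, the cross-width is either infinite or at most $2^{O(n)}$, and in the latter case one explicit resynchronizer of size $O(n)$ always works. The one-way transducer has doubly exponential size. The exponential and the doubly exponential bound both have matching lower bounds.

Being one-way means visiting each position once, and we also treat the other levels of this hierarchy. For every $k$ we characterize the transducers that can be resynchronized to $k$ visits, and we compute the least such $k$ in polynomial space. Finally, we show that one can decide whether a transducer can be resynchronized so that its origins avoid a given finite set of patterns. One-way resynchronizability is the case of the single pattern $21$.

The proofs do not use the factorization trees of~\cite{bkmp21}. We choose the new origins by order statistics of the old ones, without looking at the transducer. We then bound the cross-width by a rank argument, which allows us to pump without idempotents.

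\medskip\noindent
\emph{Related work and paper overview.}
Cross-width, the idea of bounding the number of origins on a cycle (sparsity), and \PSPACE-hardness in the one-way case come from~\cite{bkmp21}. Kuperberg and Martens~\cite{km20} introduced traversal and built a resynchronizer that captures all changes of origins of a given traversal. Our resynchronizers are variants of theirs, with colors written in binary. They also showed that containment of one given transducer in another, up to an unknown resynchronizer, is undecidable; the unambiguous case is decidable~\cite{bkmpp19}. The parity argument behind our rank bound is taken from algorithms for graphs of bounded treewidth~\cite{cnp11,bckn15}. Crossings of origin graphs are studied in~\cite{bdgp17}, without resynchronization. The number of passes of functional sweeping transducers is minimized in~\cite{bgmp16}, in the classical semantics.

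Section~\ref{sec:resync} states the results. Section~\ref{sec:ingredients} develops the ingredients of the characterization, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:complexity} deals with complexity and size, and Section~\ref{sec:patterns} with forbidden patterns.

\section{Preliminaries}

Inputs are non-empty words $u\in\Sigma^+$, with positions $1,\dots,|u|$ and with endmarkers at $0$ and $|u|+1$. The \emph{cut} $c\in\{0,\dots,|u|\}$ lies between $c$ and $c+1$. So a position $y$ is \emph{left} of $c$ if $y\le c$, and \emph{right} of $c$ otherwise. The cut is \emph{inner} if $0<c<|u|$. For sets of numbers, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

\paragraph{Two-way transducers.}
We use the model of~\cite{bkmp21}. A \emph{transducer} is a tuple $T=(Q,\Sigma,\Gamma,\Delta,I,F)$. Each state is either right-reading or left-reading, and the initial states are right-reading. A \emph{configuration} is a pair of a state and a cut. A transition $(q,a,v,q')\in\Delta$, applied at a position $y$ that carries the letter or endmarker $a$, gives a \emph{step} that reads $y$ and outputs $v\in\Gamma^*$. The step starts in $(q,y-1)$ if $q$ is right-reading, and in $(q,y)$ otherwise. It ends in $(q',y)$ if $q'$ is right-reading, and in $(q',y-1)$ otherwise. Both cuts must exist. Consequently:
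\begin{itemize}
\item[($*$)] The steps entering $(q,c)$ read the position on one side of $c$, and the steps leaving it read the position on the other side. The sides depend only on $q$.
\end{itemize}
A step is \emph{productive} if $v\neq\varepsilon$, and \emph{silent} otherwise. Steps on endmarkers are silent. A \emph{run} is a path in the graph of configurations and steps. It is \emph{successful} if it leads from $I\times\{0\}$ to $F\times\{|u|\}$. The transducer is \emph{one-way} if all its states are right-reading. Throughout, $n=|Q|$, and $|T|$ is the total size of $T$, including alphabets and output words.

\paragraph{Origin semantics.}
The \emph{origin} of an output letter is the position read by the step that produces it. A successful run thus yields a \emph{synchronized pair} $\sigma=(u,v,\orig)$, where $\orig$ maps the positions of the output $v$ to positions of $u$. The set of these pairs is $\sem{T}$. Whenever we count the origins of a run or of a set of output positions, we count \emph{distinct} origins.

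\paragraph{Bounded visits.}
A run is \emph{$k$-visit} if it passes through each cut at most $k$ times. A synchronized pair is \emph{$k$-visit} if, for each cut, the sequence
\[0,\ \orig(1),\ \dots,\ \orig(|v|),\ |u|+1\]
changes side at most $k$ times. A successful $k$-visit run yields a $k$-visit pair. The number of changes is odd, so only the values $k=2r-1$ matter. The $1$-visit pairs are the \emph{order-preserving} ones, those with non-decreasing origins.

\paragraph{Regular outputs.}
A transducer \emph{with regular outputs} has a finite automaton over $\Gamma$ on each transition, and may output any word accepted by it. A one-way transducer needs this feature to produce infinitely many outputs on one input.

\section{One-way and $k$-visit resynchronizability}\label{sec:resync}

\subsection{Regular resynchronizers}

A \emph{regular resynchronizer} $\Rr$~\cite{bmpp18,bkmp21} has finitely many input and output parameters, which range over sets of input and output positions. The \emph{type} of an output position consists of its letter and the parameters that contain it. The resynchronizer is given by MSO sentences $\ipar,\opar$ and by MSO formulas $\move_\tau(y,z)$ and $\nxt_{\tau,\tau'}(z,z')$, indexed by types. It relates $\sigma=(u,v,\orig)$ to $\sigma'=(u,v,\orig')$ if, for some values of the parameters:
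\begin{itemize}
\item the annotated input satisfies $\ipar$, and the annotated output satisfies $\opar$;
\item the annotated input satisfies $\move_\tau(\orig(x),\orig'(x))$ whenever $x$ has type $\tau$;
\item it satisfies $\nxt_{\tau,\tau'}(\orig'(x),\orig'(x+1))$ whenever $x,x+1$ have types $\tau,\tau'$.
\end{itemize}
We call $\orig(x)$ the \emph{source} and $\orig'(x)$ the \emph{target} of $x$. The notation $(\sigma,\sigma')$ always refers to pairs with the same input and output. We write $\Rr(T)$ for the image of $\sem T$.

The resynchronizer is \emph{bounded} if there is $b$ such that, for every annotated input, type $\tau$ and position $z$, at most $b$ positions $y$ satisfy $\move_\tau(y,z)$. It is \emph{partially bijective} if each $\move_\tau$ always defines a partial bijection, which implies boundedness. It is \emph{$T$-preserving} if its domain contains $\sem T$.

\begin{example}\label{ex:U}
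With $\ell$ input parameters we can give each position one of $2^\ell$ colors. Say that $y$ is \emph{visible} from $z$ if no position strictly between $y$ and $z$ has the color of $y$. The resynchronizer $\Uu_\ell$ has these $\ell$ parameters, no output parameters, and trivial $\ipar,\opar$. For all types it uses
\[\move(y,z)\;=\;\text{``$y$ is visible from $z$''},\qquad \nxt(z,z')\;=\;(z\le z').\]
These are first-order formulas of size $O(\ell)$. At most $2^{\ell+1}+1$ positions are visible from any $z$, so $\Uu_\ell$ is bounded. All pairs in its range are order-preserving.
\end{example}

\subsection{Main results}

\begin{definition}
A transducer $T$ is \emph{$k$-visit resynchronizable} if there is a bounded, regular, $T$-preserving resynchronizer $\Rr$ such that all pairs in $\Rr(T)$ are $k$-visit.
\end{definition}

For $k=1$ this is the \emph{one-way resynchronizability} of~\cite{bkmp21}. The next definition, for $r=1$, is their cross-width.

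\begin{definition}
An \emph{$r$-cross} of $\sigma$ at a cut $c$ consists of non-empty sets of output positions $X_1<\dots<X_{2r}$, where the origins of $X_j$ are right of $c$ for odd $j$ and left of $c$ for even $j$. Its \emph{width} is $\min_j|\orig(X_j)|$. We write $\cw_r(\sigma)$ for the largest width of an $r$-cross, or $0$ if there is none, and we put $\cw_r(T)=\sup_{\sigma\in\sem T}\cw_r(\sigma)$.
\end{definition}

Note that $\sigma$ is $(2r-1)$-visit if and only if $\cw_r(\sigma)=0$.

\begin{theorem}\label{thm:char}
Let $T$ be an arbitrary transducer with $n$ states, let $r\ge1$ and $k=2r-1$. The following are equivalent:
\begin{itemize}
\item[(1)] $T$ is $k$-visit resynchronizable,
\item[(2)] $\cw_r(T)$ is finite,
\item[(3)] $\cw_r(T)\le 3\,(12r+3)^{2n}$,
\item[(4)] condition (1) is witnessed by a partially bijective resynchronizer.
\end{itemize}
For $k=1$ they are also equivalent to:
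\begin{itemize}
\item[(5)] $\Uu_{8n+3}$ is $T$-preserving.
\end{itemize}
\end{theorem}

For $k=1$ and bounded-visit $T$, the equivalence of (1), (2) and (4) is in~\cite[Theorem~1]{bkmp21}. The reduction given there implicitly extends the equivalence of (1) and (2) to all $T$, still for $k=1$. Conditions (3) and (5) are what lead to the next two theorems.

\begin{theorem}\label{thm:pspace}
Given a transducer $T$ and a number $k\ge1$ in binary, deciding whether $T$ is $k$-visit resynchronizable is \PSPACE-complete. The same holds for each fixed $k$, in particular for one-way resynchronizability. In polynomial space one can also compute the least such $k$, or report that there is none.
\end{theorem}

\begin{theorem}\label{thm:size}
\begin{itemize}
\item[(a)] If $T$ is one-way resynchronizable, then one can construct a one-way transducer $T'$ with regular outputs, of size $2^{|T|^2\,2^{O(n)}}$, such that $\sem{T'}=\Uu_{8n+3}(T)$. If $T$ has finitely many outputs on each input, regular outputs are not needed.
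\item[(b)] For every $p\ge1$ there is a deterministic, one-way resynchronizable transducer $T_p$ of size $O(p)$, over fixed alphabets, with $\cw_1(T_p)=2^{p-1}$. Every one-way transducer with the same input-output relation has at least $2^{2^{p-1}}/(2^p+1)$ states.
\end{itemize}
\end{theorem}

Our last result concerns more general conditions on the targets. A \emph{pattern} is a sequence $\pi_1\dots\pi_l$ of numbers, with $l\ge2$ and $\pi_i\neq\pi_{i+1}$ for all $i<l$. A sequence \emph{contains} it if it has a subsequence $y_1\dots y_l$ such that $y_i<y_j\Leftrightarrow\pi_i<\pi_j$ for all $i,j$. A sequence \emph{avoids} a set $\Pi$ if it contains no pattern from $\Pi$. Avoidance is preserved when entries are deleted or repeated in place. A synchronized pair avoids $\Pi$ if its sequence of origins does. We call $T$ \emph{$\Pi$-resynchronizable} if all pairs in $\Rr(T)$ avoid $\Pi$, for some bounded, regular, $T$-preserving $\Rr$.

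\begin{example}\label{ex:patterns}
A pair is $(2r-1)$-visit exactly when it avoids the set $\Pi_r$ of those patterns in $\{1,\dots,2r\}^{2r}$ whose entries at odd indices exceed all entries at even indices. Its origins can be listed in $p$ left-to-right passes exactly when it avoids the patterns of length at most $2p$ that have at least $p$ descents.
\end{example}

\begin{theorem}\label{thm:patterns}
Given a transducer $T$ and a finite set $\Pi$ of patterns, it is decidable whether $T$ is $\Pi$-resynchronizable.
\end{theorem}

\section{Proof ingredients for Theorem~\ref{thm:char}}\label{sec:ingredients}

We first reduce the existence of a resynchronizer to a question about single synchronized pairs (Section~\ref{ssec:traversal}). We then answer that question in terms of crosses (Section~\ref{ssec:windows}). The transducer enters only in Section~\ref{ssec:pumping}, where wide crosses are pumped.

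\subsection{Traversal}\label{ssec:traversal}

Consider $(\sigma,\sigma')$ and a cut $c$. An input position $y$ \emph{traverses} $c$ if some output position has source $y$ and a target on the other side of $c$. The \emph{traversal} of $(\sigma,\sigma')$ is the least $t$ such that every cut is traversed by at most $t$ positions from its left and at most $t$ positions from its right. This is the notion of~\cite{km20}, with the two directions counted separately. The next two lemmas are essentially from that paper.

\begin{lemma}\label{lem:bounded}
For every bounded, regular resynchronizer $\Rr$ there is $t$ such that all $(\sigma,\sigma')\in\Rr$ have traversal at most $t$.
\end{lemma}
\begin{proof}
Let $b$ be the bound of $\Rr$, and take a deterministic automaton with $s_\tau$ states for $\move_\tau$. Fix an annotated input and a cut $c$. Suppose that $(y_1,z_1)$ and $(y_2,z_2)$ are accepted, with $y_1,y_2$ on one side of $c$ and $z_1,z_2$ on the other. If the two runs have the same state at $c$, then $(y_2,z_1)$ is accepted too. So each state accounts for at most $b$ sources per direction, and $t=b\sum_\tau s_\tau$ works. \qed
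\end{proof}

\begin{lemma}\label{lem:color}
If $(\sigma,\sigma')$ has traversal at most $t$, then the input can be colored with $2t+1$ colors so that the source of every output position is visible from its target.
\end{lemma}
\begin{proof}
Let $J_y$ be the smallest interval that contains $y$ and the targets of all output positions with source $y$. A position $z$ lies in $J_y$ for at most $t$ values $y<z$, for at most $t$ values $y>z$, and for $y=z$. Coloring the intervals greedily, by increasing left endpoint, we need only $2t+1$ colors to give intersecting intervals different colors. Give $y$ the color of $J_y$. A position $y'$ strictly between $y$ and one of its targets lies in $J_y\cap J_{y'}$, so its color differs from that of $y$. \qed
\end{proof}

\begin{lemma}\label{lem:synthesis}
Let $\Pi$ be a finite set of patterns and let $t,h$ be numbers. Suppose that for every $\sigma\in\sem T$ there is an $h$-visit pair $\sigma'$ that avoids $\Pi$ and such that $(\sigma,\sigma')$ has traversal at most $t$. Then $T$ is $\Pi$-resynchronizable. If moreover each source has at most $f$ targets in each of these $(\sigma,\sigma')$, for a constant $f$, then the resynchronizer can be chosen partially bijective.
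\end{lemma}
\begin{proof}
The input parameters describe a coloring with $2t+1$ colors and a \emph{walk}, that is, a sequence of adjacent positions. The walk visits each position at most $h$ times, and some visits are marked. We write $(z,j)$ for the $j$-th visit of $z$, and record at $z$ the mark and the successor of each visit. The order of the visits is then MSO-definable. The sentence $\ipar$ says that the annotation describes a single walk, and that the positions of its marked visits avoid $\Pi$.

The type of an output position includes an index $j\le h$. The formula $\move_j(y,z)$ says that $y$ is visible from $z$ and that $(z,j)$ is marked. The formula $\nxt_{j,j'}(z,z')$ says that $(z',j')$ is equal to or later than $(z,j)$. This resynchronizer is bounded, and all pairs in its range avoid $\Pi$. It contains each given $(\sigma,\sigma')$. Indeed, take the coloring of Lemma~\ref{lem:color} and the walk from $1$ to $|u|$ that moves straight from each target to the next. Extended to $0$ and $|u|+1$, this walk crosses each cut at most $h$ times. Every visit of a position uses two crossings of the two adjacent cuts, so there are at most $h$ such visits.

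For the last claim, let the \emph{name} of $y$ at $z$ be the color of $y$ together with the sign of $y-z$. A position visible from $z$ is determined by its name. Add an input parameter $N_\alpha$ for each name $\alpha$. Write $y\to z$ if $y$ is visible from $z$ and $z\in N_\alpha$, where $\alpha$ is the name of $y$ at $z$. The parameters can be chosen so that $\to$ is exactly the source-target relation of $(\sigma,\sigma')$. Add to each type a name $\alpha$ and a number $i\le f$. Let $\move(y,z)$ further require that $y$ has name $\alpha$ at $z$, and that $z$ is the $i$-th smallest position with $y\to z$. Each of $y,z$ now determines the other, whatever the values of the parameters. \qed
\end{proof}

\subsection{Crosses and windows}\label{ssec:windows}

\begin{lemma}\label{lem:necessary}
If $\sigma'$ is $(2r-1)$-visit, then $(\sigma,\sigma')$ has traversal at least $\cw_r(\sigma)$.
\end{lemma}
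\begin{proof}
Suppose that $\sigma$ has an $r$-cross at $c$ whose width exceeds the traversal. Then each $X_j$ contains a position whose source and target are on the same side of $c$. These positions form an $r$-cross of $\sigma'$, a contradiction. \qed
\end{proof}

For $r=1$ this bound is attained.

\begin{lemma}\label{lem:exact}
For every $\sigma$ there is an order-preserving $\sigma'$ such that $(\sigma,\sigma')$ has traversal $\cw_1(\sigma)$.
\end{lemma}
\begin{proof}
Let $w=\cw_1(\sigma)$. Let the target of $x$ be the $(w+1)$-th largest element of $\orig(\{1,\dots,x\})$, or $1$ if this set has at most $w$ elements. Targets are non-decreasing.

Fix an inner cut $c$. The output positions with target left of $c$ form the longest prefix of the output that has at most $w$ origins right of $c$. So at most $w$ positions traverse $c$ from the right. If this prefix is the whole output, none traverses $c$ from the left. Otherwise let $x_0$ be the next output position. Its source is right of $c$, and $\{x\le x_0:\orig(x)>c\}$ has $w+1$ origins. Hence $\{x>x_0:\orig(x)\le c\}$ has at most $w$ origins, and these are the positions that traverse $c$ from the left. Lemma~\ref{lem:necessary} gives equality. \qed
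\end{proof}

For general $r$ we use medians. Given $m\ge1$, split the output of $\sigma$ from left to right into intervals, each as long as possible subject to having at most $m$ origins. We call them the \emph{$m$-windows}. A window is \emph{full} if it has exactly $m$ origins, so only the last one can fail to be full. A window together with the next output position has $m+1$ origins. Therefore:
\begin{itemize}
\item[($**$)] An output interval with at most $m$ origins meets at most two $m$-windows.
\end{itemize}

\begin{lemma}\label{lem:median}
Let $\cw_r(\sigma)\le w$. There is a $(2r-1)$-visit pair $\sigma'$, whose origins are constant on each $(2w+1)$-window of $\sigma$, such that $(\sigma,\sigma')$ has traversal at most $(3r+2)w$.
\end{lemma}
\begin{proof}
Send each full window to the median of its $2w+1$ origins. If the last window is not full, send it to $|u|$.

Suppose that $x_1<\dots<x_{2r}$ form an $r$-cross of $\sigma'$ at a cut $c$. Consecutive $x_j$ have different targets, so they all lie in different windows. These windows are full, because the target of $x_{2r}$ is not $|u|$. A full window has at least $w+1$ origins on the side of $c$ where its median lies. This gives an $r$-cross of $\sigma$ of width greater than $w$, a contradiction. So $\sigma'$ is $(2r-1)$-visit.

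Now fix a cut $c$ and consider, in output order, the full windows with median left of $c$. Each has more than $w$ origins left of $c$ and at most $w$ origins right of $c$. Group them into rounds as follows. A round takes windows until together they have more than $w$ origins right of $c$, and then takes one more window. So a round, complete or not, has at most $3w$ origins right of $c$. There are fewer than $r$ complete rounds, since $r$ of them would give an $r$-cross of width greater than $w$. Hence at most $3rw$ positions traverse $c$ from the right.

The full windows with median right of $c$ are treated in the same way, with the sides exchanged and with the single window taken at the start of each round. A window that is not full contributes at most $2w$ further positions. \qed
\end{proof}

\subsection{Certificates and pumping}\label{ssec:pumping}

\paragraph{Layered graphs.}
Fix finite sets $P$ of ports and $\Lambda$ of labels. A \emph{layered graph} over $u$ has a set of vertices in $P\times\{0,\dots,|u|\}$, each with a label from $\Lambda$. Every edge is attached to a position $y\in\{0,\dots,|u|+1\}$, and its ends lie on cuts adjacent to $y$. Connectivity always ignores the direction of edges. The \emph{interface} at a cut is the partial map from $P$ to $\Lambda$ that describes the vertices on this cut.

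Let $c<c'$ be inner cuts with the same interface. To \emph{duplicate} $(c,c']$ is to glue the part of the graph left of $c'$ to the part right of $c$ along this interface. The result is a layered graph over the input in which the factor between $c$ and $c'$ is written twice.

\begin{lemma}\label{lem:dup}
Let $G$ be a connected layered graph with vertices on the cuts $0$ and $|u|$. Any set of more than $(2|\Lambda|+1)^{|P|}$ inner cuts contains cuts $c<c'$ with the same interface such that duplicating $(c,c']$ gives a connected graph.
\end{lemma}
\begin{proof}
The sum of $2^{|S|}$ over all interfaces, where $S$ is the domain of the interface, is $(2|\Lambda|+1)^{|P|}$. So some interface, with domain $S$, occurs at cuts $c_1<\dots<c_N$ of the given set with $N>2^{|S|}$. Let $L_i$ and $R_i$ be the parts of $G$ left and right of $c_i$, both including the vertices on $c_i$. As $G$ is connected, $S$ is non-empty and every component of $L_i$ or $R_i$ meets $S$.

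Fix $p_0\in S$. For $p_0\in A\subseteq S$, let $a_i(A)=1$ if no component of $L_i$ meets both $A$ and $S\setminus A$, and $a_i(A)=0$ otherwise. Define $b_j(A)$ in the same way from $R_j$. If gluing $L_i$ to $R_j$ gives $\kappa$ components, then
\[M_{ij}:=\sum\nolimits_A a_i(A)\,b_j(A)=2^{\kappa-1}.\]
So $M_{ij}$ is odd exactly when the glued graph is connected, as in~\cite{cnp11,bckn15}. Over the two-element field, $M$ has rank at most $2^{|S|-1}<N$, and its diagonal entries are $1$. Hence it is not triangular, and $M_{ij}$ is odd for some $i>j$. Take $c=c_j$ and $c'=c_i$. \qed
\end{proof}

The lemma provides only one duplication. We will iterate by applying it afresh to the new graph.

\paragraph{Cycles.}
A \emph{useful cycle} is a run from a configuration to itself, where this configuration occurs in some successful run. If a useful cycle has at least $2w+2$ origins, then some cut has more than $w$ of them on each side. Repeating the cycle $2r$ times gives an $r$-cross of width greater than $w$. Thus:
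\begin{itemize}
\item[($\dagger$)] For every $r$, a useful cycle has at most $2\,\cw_r(T)+1$ origins.
\end{itemize}
Put $K=2\cdot9^n+2$, and call $T$ \emph{sparse} if every useful cycle has at most $K$ origins.

A cycle may visit a cut many times, so we describe it by two trees. A \emph{cycle certificate} consists of an input, a configuration $\gamma$, and two sets $A,B$ of configurations that contain $\gamma$. The set $A$ contains an initial configuration, and $B$ contains a final one. For each element of $A\setminus\{\gamma\}$ we choose one outgoing step, which ends in $A$. For each element of $B\setminus\{\gamma\}$ we choose one incoming step, which starts in $B$. Take disjoint copies of $A$ and $B$ with their chosen steps, and identify the two copies of $\gamma$. We require the resulting graph to be connected. It is a layered graph with $2n$ ports and one label.

A position is \emph{active} if it is read by some productive step from a configuration in $B$ to a configuration in $A$. The \emph{weight} of the certificate is the number of active positions.

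\begin{lemma}\label{lem:sparse}
The following are equivalent: (a) $T$ is not sparse; (b) there is a cycle certificate of weight greater than $K$; (c) there are useful cycles with arbitrarily many origins.
\end{lemma}
\begin{proof}
Given a useful cycle at $\gamma$, let $A$ be the set of configurations that reach $\gamma$, and $B$ the set of those reachable from $\gamma$. Choose the steps along shortest paths. All origins of the cycle are active, so (a) implies (b). Clearly (c) implies (a).

In any certificate, the part on $A$ is connected and has $|A|-1$ edges. It is therefore a tree directed towards $\gamma$. Likewise the part on $B$ is a tree directed away from $\gamma$. So $\gamma$ occurs in a successful run, and each active position is an origin of a cycle at $\gamma$. These cycles can be concatenated. To derive (c) from (b), it thus suffices to increase any weight greater than $K$.

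Consider the cuts immediately right of the active positions, and discard $|u|$ and the cut of $\gamma$. More than $9^n$ of the remaining cuts lie on the same side of $\gamma$. Apply Lemma~\ref{lem:dup} to them. The new graph is connected and has one copy of $\gamma$. By ($*$), the chosen step of a vertex lies on a side determined by its port, so each vertex at the seam again has exactly one chosen step. Hence the new graph is a certificate. Whether a position is active depends only on its letter and on the elements of $A$ and $B$ at the two adjacent cuts. The duplicated factor contains an active position, so the weight has increased. \qed
\end{proof}

\paragraph{Reduced runs.}
A \emph{reduced run} is a successful run in which no configuration occurs more than twice. It passes through each cut at most $2n$ times, and reads each position at most $2n$ times.

Split an arbitrary successful run $\rho$ into \emph{pieces}. Each step that joins two different strongly connected components of the configuration graph is a piece. The remaining pieces are the maximal subruns inside one component, and there is at most one per component. Such a subrun extends to a useful cycle. So if $T$ is sparse, every piece has at most $K$ origins.

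To \emph{reduce} $\rho$, we \emph{retain} one occurrence of a productive step in each piece that has one. We then delete cycles from the part of the piece before this step, and from the part after it, until neither part repeats a configuration. A silent piece is treated as a single part. Whatever steps we retain, the result is a reduced run that contains them in their original order.

\paragraph{Paths.}
An \emph{$r$-path certificate} consists of an input, a cut $c^*$, and a reduced run whose occurrences of configurations are labeled by \emph{phases} $1,\dots,2r$, non-decreasing along the run. A position is \emph{$j$-active} if it is read by a productive step that ends in phase $j$, and it is right of $c^*$ for odd $j$, or left of $c^*$ for even $j$. The \emph{weight} is the minimum over $j$ of the number of $j$-active positions. Clearly $\cw_r(T)$ is at least the weight.

We view the run as a layered graph with ports $Q\times\{1,2\}$ and with phases as labels. Its edges are steps, and it has the following properties. It is connected, and no edge decreases the phase. It has one start vertex, an initial configuration with no incoming edge, and one end vertex, a final configuration with no outgoing edge. All remaining in-degrees and out-degrees are $1$. Conversely, a graph with these properties is a single path, hence a reduced run with non-decreasing phases.

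\begin{lemma}\label{lem:path}
Let $D=(4r+1)^{2n}$.
\begin{itemize}
\item[(a)] If some $r$-path certificate has weight greater than $D+1$, then $\cw_r(T)=\infty$.
\item[(b)] If $T$ is sparse and $\cw_r(T)>K(D+3)$, then there is such a certificate.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Fix $j$, and consider the cuts immediately right of the $j$-active positions. Discard $|u|$ if $j$ is odd, and $c^*$ if $j$ is even. More than $D$ inner cuts remain, all strictly on one side of $c^*$. Apply Lemma~\ref{lem:dup} to them. By ($*$), each vertex at the seam has one incoming and one outgoing edge. So the new graph, with the unique copy of $c^*$, is a certificate. It has more $j$-active positions, and no fewer $i$-active positions for any $i$. Repeating this for each $j$ in turn makes the weight arbitrarily large.

(b) Take a successful run with an $r$-cross of width $W>K(D+3)$ at a cut $c^*$. For each $j$, choose a set $E_j$ of $W$ occurrences of steps that produce positions of $X_j$ and have distinct origins. The sets $E_1,\dots,E_{2r}$ are disjoint and follow each other in the run. Each $E_j$ meets at least $W/K$ pieces, and only the first and the last of these can meet another $E_i$. Reduce the run, retaining a member of $E_j$ in each of the other pieces that meet $E_j$. For each $j$ we have retained at least $W/K-2>D+1$ members of $E_j$. Assign the phases so that they end in phase $j$. \qed
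\end{proof}

\section{Proof of Theorem~\ref{thm:char}}\label{sec:proof}

The implications $3\to2$ and $4\to1$ are immediate, and $1\to2$ follows from Lemmas~\ref{lem:bounded} and~\ref{lem:necessary}.

For $2\to3$, suppose that $\cw_r(T)$ is finite. By ($\dagger$) and Lemma~\ref{lem:sparse}, $T$ is sparse. Lemma~\ref{lem:path} then gives
\[\cw_r(T)\le(2\cdot9^n+2)\big((4r+1)^{2n}+3\big)\le 3\,(12r+3)^{2n}.\]

For $2\to4$, let $w=\cw_r(T)$. For each $\sigma\in\sem T$, Lemma~\ref{lem:median} gives a $k$-visit pair $\sigma'$ such that $(\sigma,\sigma')$ has traversal at most $(3r+2)w$. We bound the number of targets of a source $y$. Fix a run that yields $\sigma$, and one of the at most $|\Delta|$ productive steps that read $y$. Any two occurrences of this step delimit a useful cycle. By ($\dagger$), the output produced from its first to its last occurrence has at most $2w+1$ origins. By ($**$) this output meets at most two windows. So $y$ has at most $2|\Delta|$ targets, and Lemma~\ref{lem:synthesis} applies with $\Pi=\Pi_r$ and $h=k$.

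Finally let $k=1$. The implication $5\to1$ was observed in Example~\ref{ex:U}. For $3\to5$, Lemma~\ref{lem:exact} gives for each $\sigma\in\sem T$ an order-preserving $\sigma'$ such that $(\sigma,\sigma')$ has traversal $t\le3\cdot225^n$. Since $2t+1\le2^{8n+3}$, Lemma~\ref{lem:color} shows that $(\sigma,\sigma')\in\Uu_{8n+3}$. \qed

\section{Complexity}\label{sec:complexity}

\subsection{The decision problem}

\begin{proof}[of Theorem~\ref{thm:pspace}]
We may assume $k=2r-1$. We first show that for $r\ge n$, the value $\cw_r(T)$ is finite if and only if $T$ is sparse. One direction follows from ($\dagger$) and Lemma~\ref{lem:sparse}. For the other, consider a successful run with an $r$-cross at $c$. It passes through $c$ before $X_1$, between any two consecutive $X_j$, and after $X_{2r}$. Two of these $2r+1$ passages have the same state. So some $X_j$ is produced inside a useful cycle, and the width is at most $K$. We can therefore replace $r$ by $\min(r,n)$.

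By Lemmas~\ref{lem:sparse} and~\ref{lem:path} and by ($\dagger$), $\cw_r(T)$ is infinite if and only if there is a cycle certificate of weight greater than $K$, or an $r$-path certificate of weight greater than $D+1$. A non-deterministic algorithm guesses such a certificate from left to right, one position at a time. It stores:
\begin{itemize}
\item the current interface, and whether $\gamma$ or $c^*$ has been passed;
\item the partition of the interface by the components of the part guessed so far;
\item at most $2r$ binary counters of active positions, capped at $K+1$ or $D+2$.
\end{itemize}
It rejects if a component no longer meets the current cut. After the right endmarker it checks the counters and checks that one component remains. All other conditions on certificates are local. Each counter has $O(n\log(r+1))$ bits, so the space is polynomial. Savitch's theorem and Theorem~\ref{thm:char} give the upper bound. The least $k$ is found by trying $r=1,\dots,n$.

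For hardness we adapt the reduction of~\cite{bkmp21}. Emptiness of an intersection of deterministic finite automata is \PSPACE-complete~\cite{koz77}. Given such automata and a fresh letter $d$, build a deterministic transducer for inputs of the form $wd^N$. It checks that all the automata accept $w$, and then copies $d^N$ in each of $2r$ sweeps. If the intersection is empty, it has no successful run. Otherwise it has $r$-crosses of width $\lfloor N/2\rfloor$ for all $N\ge 2$. \qed
\end{proof}

\subsection{The size of the one-way transducer}

\begin{proof}[of Theorem~\ref{thm:size}(a)]
Let $m=2^{8n+3}$ be the number of colors. By inserting silent back-and-forth moves, we replace $T$ with a transducer $S$ that has $O(|T|)$ states, satisfies $\sem S=\sem T$, and outputs at most one letter per step.

\smallskip\noindent\emph{Views.}
As in~\cite{she59}, the \emph{behavior} of a non-empty factor is the set of pairs $(q,q')$ such that $S$ can enter the factor in state $q$, run silently inside it, and leave it in state $q'$. The states determine the sides of entry and exit. We treat each behavior as a new letter, on which $S$ has exactly these silent transitions. To \emph{contract} a factor is to replace it by its behavior. Runs on the contracted word correspond to those runs between the remaining cuts that are silent on the factor.

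The \emph{left view} of a colored word \emph{keeps} the last occurrence of each color and contracts the maximal factors of other positions. The \emph{right view} does the same with first occurrences. Views have length at most $2m$, so there are $2^{|T|^2 2^{O(n)}}$ of them. The left view of $w\hat a$ can be computed from the left view of $w$ and the colored letter $\hat a$. One appends $\hat a$ and contracts the previous letter of the same color, if any, together with the adjacent behaviors. Right views are updated symmetrically when a letter is prepended.

\smallskip\noindent\emph{Construction.}
A state of $T'$ is a triple $(\lambda,\mu,\gamma)$ of a left view, a right view, and a configuration of $S$ on $\lambda\mu$. It is initial if $\lambda$ is empty and $\gamma$ is initial. It is final if $\mu$ is empty and $\gamma$ is final. There is a transition on $a$ from $(\lambda,\mu,\gamma)$ to $(\lambda',\mu',\gamma')$ for each coloring $\hat a$ of $a$ that updates $\lambda$ to $\lambda'$ and $\mu'$ to $\mu$. Both $\lambda\mu$ and $\lambda'\mu'$ are then contractions of $\lambda\hat a\mu'$, so $\gamma$ and $\gamma'$ are configurations on that word. The transition may output the output of any run of $S$ on $\lambda\hat a\mu'$ from $\gamma$ to $\gamma'$. This language has an automaton with $O(m|T|)$ states, so $T'$ has the stated size.

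Consider a successful run of $T'$. It determines a coloring of the input. By induction from the two ends, its views are those of the actual prefixes and suffixes. At position $z$, the uncontracted letters of $\lambda\hat a\mu'$ are exactly the positions visible from $z$. Concatenating the simulated runs gives a successful run of $S$, in which each letter that $T'$ outputs at $z$ has an origin visible from $z$. Hence $\sem{T'}\subseteq\Uu_{8n+3}(T)$.

\smallskip\noindent\emph{The converse inclusion.}
Take a successful run $\rho$ of $S$, a coloring, and non-decreasing targets from which the sources are visible. The positions from which $y$ is visible form an interval $V_y$ that contains $y$. The views at an inner cut $c$ keep $y$ if and only if $c,c+1\in V_y$.

Let $\rho_c$ be the maximal silent subrun that separates the productive steps with target at most $c$ from those with target greater than $c$. Let $y$ and $y'$ be the positions read just before and just after $\rho_c$, if they exist. Choose a configuration $\gamma_c$ of $\rho_c$ by the first rule that applies.
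\begin{enumerate}
\item If $y$ does not exist or is kept at $c$, take the first configuration of $\rho_c$.
\item If $y'$ does not exist or is kept at $c$, take the last configuration of $\rho_c$.
\item Otherwise $V_y$ contains a target left of $c$ but does not contain $c+1$, so $y\le c$. Symmetrically $y'>c$. Take the first configuration of $\rho_c$ on the cut $c$.
\end{enumerate}
In each case the cut of $\gamma_c$ is present in the views at $c$. Among the cuts that share the same $\rho_c$, rule~1 applies to an initial segment and rule~2 to a final segment. In between, the first visits of the cuts $c\ge y$ occur in increasing order. So the $\gamma_c$ occur in order along $\rho$. Let $\gamma_0$ and $\gamma_{|u|}$ be the two ends of $\rho$. The subrun from $\gamma_{z-1}$ to $\gamma_z$ produces exactly the letters with target $z$, and their sources are visible from $z$. These subruns give the required run of $T'$.

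Finally, suppose that $T$ has finitely many outputs on each input, and keep only the transitions of $T'$ that occur in successful runs. Their languages are finite, so they consist of words of length $O(m|T|)$. Listing these words stays within the size bound. \qed
\end{proof}

The lower bound adapts the counter example behind the doubly exponential lower bound of Baschenis et al.~\cite{bgmp18}.

\begin{proof}[of Theorem~\ref{thm:size}(b)]
Let $N=2^p$. The inputs of $T_p$ are the words
\[\#\beta_0d_0\ \#\beta_1d_1\ \cdots\ \#\beta_{N-1}d_{N-1},\]
where $d_i\in\{a,b\}$ and $\beta_i$ is the $p$-bit code of $i$, least significant bit first. In one pass, $T_p$ checks the format, checks that the first code is $0^p$, and checks that the last code and no other is $1^p$. It then checks the increments. At each bit it remembers the bit and the carry, moves $p+2$ positions to the right, compares, and returns. This takes $O(p)$ states. In a final right-to-left sweep it copies $d_{N-1}\cdots d_0$, and then it moves to the right end. Clearly $\cw_1(T_p)=N/2$, so $T_p$ is one-way resynchronizable.

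Consider a one-way transducer with the same input-output relation, possibly with regular outputs. For each $x\in\{a,b\}^{N/2}$, fix a successful run on the input with $d_0\cdots d_{N-1}=xx$. Record its state at the middle cut and the length $e\le N$ of its output so far. Suppose that $x$ and $x'$ have the same record, and write $\bar x$ for the reverse of $x$. Combining the two runs gives a run for $xx'$. It outputs the first $e$ letters of $\bar x\bar x$, followed by the last $N-e$ letters of $\bar x'\bar x'$. This word must be $\bar x'\bar x$. Comparing first halves if $e\ge N/2$, and second halves otherwise, gives $x=x'$. So there are at least $2^{N/2}/(N+1)$ states. \qed
\end{proof}

By Lemma~\ref{lem:necessary}, every resynchronizer that witnesses one-way resynchronizability of $T_p$ has traversal at least $2^{p-1}$. Repeating the final sweep $r$ times gives a transducer with $O(p+r)$ states and $2^{p-1}\le\cw_r<\infty$. Thus, for each fixed $r$, condition (3) of Theorem~\ref{thm:char} is optimal up to the constant in the exponent.

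\section{Proof of Theorem~\ref{thm:patterns}}\label{sec:patterns}

We assume $\Pi\neq\emptyset$, since otherwise the identity is a suitable resynchronizer. The idea is that the targets can always be chosen along the run itself.

A \emph{marking} of a reduced run is a set of occurrences of steps, none on an endmarker, whose positions avoid $\Pi$ when listed in run order. Removing the marked steps splits the run into \emph{gaps}. The \emph{cost} of the marking is the largest number of origins of a gap.

\begin{lemma}\label{lem:marking}
$T$ is $\Pi$-resynchronizable if and only if $T$ is sparse and there is $w$ such that every reduced run has a marking of cost at most $w$.
\end{lemma}
\begin{proof}
Suppose that $T$ is $\Pi$-resynchronizable. By Lemma~\ref{lem:bounded} there is $t$ such that every $\sigma\in\sem T$ has a $\sigma'$ that avoids $\Pi$, with $(\sigma,\sigma')$ of traversal at most $t$. We use the following observation twice. If a set $X$ of output positions has $2t+1$ sources, then some $x\in X$ has its target in $[\min\orig(X),\max\orig(X)]$. Indeed, at most $t$ sources can leave this interval on each side.

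Assume that $T$ is not sparse, and take $\pi_1\dots\pi_l\in\Pi$, with entries in $\{1,\dots,l\}$ without loss of generality. By Lemma~\ref{lem:sparse}, some useful cycle on some input $u$ has sets of origins $Y_1<\dots<Y_l$, each of size $2t+1$. Let $\sigma$ come from a run that repeats this cycle $l\,|u|^l$ times. By the observation, each repetition has targets $z_1<\dots<z_l$ with $\min Y_i\le z_i\le\max Y_i$. Some $l$ repetitions share the same tuple of targets. Picking $z_{\pi_j}$ in the $j$-th of them shows that $\sigma'$ contains $\pi$, a contradiction. So $T$ is sparse.

Now let $\sigma$ come from a reduced run, and consider its $(2t+1)$-windows. The output of a step is never split between windows. So the subruns that lead from the first to the last productive step of each window are disjoint. Each full window has a target between its least and greatest origin. The subrun of the window reads that position, and we mark one step that does so. The marked positions form a subsequence of the targets, so they avoid $\Pi$. No gap contains the subrun of a full window. Hence a gap meets at most two windows, and the cost is at most $4t+2$.

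\smallskip
Conversely, suppose that $T$ is sparse and that $w$ is as stated. Take a successful run that yields $\sigma$, reduce it, and take a marking of cost at most $w$. For an output position $x$ of $\sigma$, let $s(x)$ be the step retained from the piece that produces $x$. The target of $x$ is the position of the last marked step at or before $s(x)$. If there is no such step we use the first marked step, and if the marking is empty we use position $1$. The sequence of targets is constant, or is obtained from the marked positions by deletions and repetitions. So the resulting pair $\sigma'$ avoids $\Pi$ and is $2n$-visit.

Suppose that a cut $c$ separates the source of $x$ from its target. If $c$ separates the source from the position of $s(x)$, then the piece of $x$ lies in a component with a configuration on $c$. There are at most $n$ such pieces. Otherwise $c$ separates the position of $s(x)$ from the target. Then $s(x)$ lies in a gap with a configuration on $c$. There are at most $2n$ such gaps, and each has at most $2nw$ productive steps. Altogether at most $n+4n^2w$ pieces are involved, each with at most $K$ origins. So the traversal is at most $K(n+4n^2w)$, and Lemma~\ref{lem:synthesis} applies. \qed
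\end{proof}

Sparsity is decided by the search for a cycle certificate in Section~\ref{sec:complexity}. For the other condition we use cost monadic logic. This is MSO extended with atoms $|X|\le N$, for a single number variable $N$, that occur only positively. Colcombet~\cite{col13} proved that, given such a sentence, one can decide whether some value of $N$ makes it true on all finite words.

A reduced run and a set of its steps can be encoded by a fixed number of sets of input positions, and the run order is MSO-definable from this encoding. Hence the following is a sentence of cost monadic logic, computable from $T$ and $\Pi$:
\begin{quote}
for every reduced run there is a marking such that, for every set $X$, if $X$ is the set of origins of a gap, then $|X|\le N$.
\end{quote}
Colcombet's theorem decides whether the bound $w$ of Lemma~\ref{lem:marking} exists. This proves Theorem~\ref{thm:patterns}. \qed

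\section{Conclusions}

We showed that one-way resynchronizability, and more generally $k$-visit resynchronizability, is \PSPACE-complete for arbitrary two-way transducers. In the one-way case, the cross-width is exactly the least traversal needed to put the origins in order. It is at most exponential when finite, and the one-way transducer is at most doubly exponential. Both growth rates are attained.

For arbitrary sets of patterns we have proved only decidability, and we do not know whether polynomial space suffices. We also do not know whether the bound in Theorem~\ref{thm:char}(3) must depend on $r$. The question raised in~\cite{bkmp21} about resynchronization into first-order transductions is not addressed here.

\end{document}
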